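\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\Msec}{\mathfrak{M}_{\mathrm{sec}\geq0}}
\newcommand{\MRic}{\mathfrak{M}_{\mathrm{Ric}>0}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\U}{U}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\begin{document}

\title[Moduli space of cyclic quotients of $S^2\times S^3$]{The moduli space of nonnegatively curved metrics on quotients of $S^2\times S^3$ by cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^5$ be a quotient of $S^3\times S^3$ by a freely acting subgroup of $T^4$, with universal cover $S^2\times S^3$. We show that the moduli spaces of metrics of nonnegative sectional curvature and of positive Ricci curvature on $M$ have infinitely many components, unless $M$ is $S^2\times S^3$ or $S^2\times\R P^3$. This applies to the product of $S^2$ with any three dimensional lens space of order at least three. Up to finite index, the metrics realize all $\eta$ invariants available to metrics of positive scalar curvature. We also treat cyclic quotients of Brieskorn varieties.
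\end{abstract}

\maketitle

\section{Introduction}

The constructions of nonnegative sectional curvature by Lie group actions depend on discrete parameters, and different parameters may yield the same manifold $M$. Whether the resulting metrics can be deformed into each other is a question about the moduli space
\[\Msec(M)=\mathfrak{R}_{\mathrm{sec}\geq0}(M)/\mathrm{Diff}(M)\]
of nonnegatively curved metrics, taken with the quotient of the smooth topology. The same question can be asked for the moduli space $\MRic(M)$ of metrics of positive Ricci curvature.

Manifolds with finite fundamental group for which both spaces have infinitely many path components are known in all odd dimensions $n\geq5$; see \cite{DKT18,De20}. In dimension five, Dessai and Gonz\'alez-\'Alvaro \cite{DGA21} proved this for the homotopy $\R P^5$'s, and Goodman \cite{Go20} treated $\MRic$ for a class of circle bundles. Goodman and Wermelinger \cite{GW22} then proved it for the ten orientable non-spin quotients of $S^2\times S^3$ by involutions. All of these 5-manifolds are non-spin with fundamental group $\Z_2$. We remove both restrictions.

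A \emph{torus quotient} is a manifold $(S^3\times S^3)/H$, where $H$ is a closed one dimensional subgroup of the standard torus $T^4$ which acts freely. Its fundamental group is finite cyclic.

\begin{main}\label{A}
Let $M^5$ be a torus quotient with universal cover $S^2\times S^3$. Assume that $|\pi_1(M)|\geq3$ or that $M$ is not spin. Then $\Msec(M)$ and $\MRic(M)$ have infinitely many connected components.
\end{main}

By \cite{Su12}, the only manifolds excluded by the assumption are $S^2\times S^3$ and $S^2\times\R P^3$. The theorem applies to $S^2\times L(r,s)$ for every lens space $L(r,s)$ with $r\geq3$. It also applies to the circle bundles $L^{a,b}$ over $S^2\times S^2$ with Euler class $(a,b)$ and $\gcd(a,b)\geq3$. For $ab\neq0$, positively curved metrics on $L^{a,b}$ were recently constructed in \cite{Ot26}, following \cite{GFL26}.

The components are distinguished by the equivariant $\eta$ invariant of the Dirac operator on the universal cover, as in the work of Botvinnik and Gilkey \cite{BG95} on positive scalar curvature. Theorem \ref{A} follows from a statement which is optimal up to finite index.

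\begin{main}\label{B}
Let $M^5$ be a torus quotient with universal cover $S^2\times S^3$ and $|\pi_1(M)|=r$. Put $\delta=1$ if $M$ is covered by a non-spin manifold with fundamental group $\Z_2$, and $\delta=0$ otherwise. The $\eta$ invariants of all metrics of positive scalar curvature on $M$ lie in one coset of a lattice of rank $\lfloor(r-1)/2\rfloor+\delta$. Those of the metrics with both $\sec\geq0$ and $\mathrm{Ric}>0$ contain a coset of a subgroup of finite index in this lattice.
\end{main}

Five of the manifolds in \cite{GW22} are torus quotients. The others are quotients of Brieskorn varieties $N_d$ by an involution $\tau$, which commutes with an action of $\U(1)\times\SO(3)$. They also belong to a larger family.

\begin{main}\label{C}
Let $d\geq2$ be even and let $C\subset\U(1)\times\SO(3)$ be a cyclic group of odd order acting freely on $N_d\cong S^2\times S^3$. Then $\Msec(M)$ and $\MRic(M)$ have infinitely many connected components for $M=N_d/(\langle\tau\rangle\times C)$.
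\end{main}

The main theorem of \cite{GW22} is the case $\pi_1(M)=\Z_2$ of Theorems \ref{A} and \ref{C}. Our proof of Theorem \ref{C} uses the metrics and the $\eta$ invariants computed there. We do not settle the cases of $S^2\times S^3$ and $S^2\times\R P^3$, where the invariants vanish, and we prove nothing about positive sectional curvature.

For $r\geq3$ there is a difficulty which does not occur for involutions. The $\rho$ invariant of the signature operator is an unbounded diffeomorphism invariant, so the obvious families of metrics live on infinitely many different manifolds. This is what happens for the $L^{a,b}$ \cite{Ot11}. We have to change $\eta$ while keeping $\rho$ exactly fixed.

In Section \ref{families} we describe a torus quotient by four lattice vectors and introduce twists of one of them. In Section \ref{diffeo} we show that sufficiently divisible twists preserve the diffeomorphism type as soon as they preserve $\rho$. In Section \ref{eta} we prove that each twist translates the pair $(\rho,\eta)$ by a fixed vector, and that these vectors span the space of all possible pairs. Suitable compositions of twists then fix $\rho$ and move $\eta$ through a lattice.

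\section{Preliminaries}

\subsection{The invariants $\rho$ and $\eta$}

We refer to \cite{APS75,Do78} for the following facts. Let a finite cyclic group $\Gamma$ act freely on a closed oriented 5-manifold $N$, preserving the orientation, and let $g$ be a metric on $M=N/\Gamma$. For $\gamma\neq1$ in $\Gamma$, let $\rho(M)(\gamma)$ be the equivariant $\eta$ invariant of the odd signature operator of $N$. It does not depend on $g$. If $N=\partial Y$ and $\gamma$ extends to $Y$ with finite order and without fixed points, then $\rho(M)(\gamma)$ is a fixed nonzero multiple of the equivariant signature $\Sign(\gamma,Y)$.

If $N$ is simply connected and spin, the lifts of elements of $\Gamma$ to the spin structure form a group $\tilde\Gamma$. For a lift $\tilde\gamma$ of $\gamma\neq1$, let $\eta(M,g)(\tilde\gamma)$ be the equivariant $\eta$ invariant of the Dirac operator of $N$. The two lifts of $\gamma$ give opposite values. The relative $\eta$ invariants of \cite{DGA21,GW22} are linear combinations of these numbers.

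In dimension five both functions are imaginary and change sign under inversion. For $\eta$ this holds because the quaternionic structure on spinors anticommutes with the Dirac operator. The function $\eta(M,g)$ is locally constant on the open set of metrics for which the Dirac operator of $N$ is invertible. For any two such metrics, the difference is a fixed multiple of a virtual character of $\tilde\Gamma$, namely the index on a cylinder. Such differences therefore lie in a discrete group.

If a torus acts isometrically on $N$, both invariants are defined for every element $\gamma$ without fixed points. They are continuous in $\gamma$ on that set, because the integral
\[\int_0^\infty t^{-1/2}\operatorname{tr}\bigl(\gamma De^{-tD^2}\bigr)\,dt\]
converges locally uniformly there.

Put
\[f_0(x)=\cot\pi x,\qquad f_1(x)=\csc\pi x.\]
We rescale $\rho$ and $\eta$ by fixed imaginary constants, so that they are real and the fixed point theorem takes the following form.

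\begin{thm}[\cite{Do78,Ka81,Fa07}]\label{index}
Let $Y$ be a compact oriented Riemannian 6-orbifold which is a smooth product near its boundary $N$. Let $\gamma$ be an orientation preserving isometry of prime order which has isolated fixed points, none of them on $N$. Then
\[\rho(\gamma)=\sum_{y\in Y^\gamma}\frac1{|A_y|}\sum f_0(x_1)f_0(x_2)f_0(x_3)+c_0\Sign(\gamma,Y).\]
Here $c_0$ is a constant, $A_y$ is the orbifold group at $y$, and the inner sum runs over the lifts of $\gamma$ to an oriented chart at $y$, with rotation angles $2\pi x_i$.

If $Y$ is spin and has positive scalar curvature, then $\eta(\tilde\gamma)$ is given by the same formula with $f_1$ in place of $f_0$ and without the last term. In this case the $x_i\in\R$ are chosen so that the path of rotations by $2\pi tx_i$, $0\leq t\leq1$, induces $\tilde\gamma$ on spinors.
\end{thm}

This is the index theorem for the orbifold with boundary $Y/\langle\gamma\rangle$, twisted by flat line bundles. The index of the Dirac operator vanishes by the Lichnerowicz formula.

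\subsection{Diffeomorphism classification}

A \emph{normal 2-smoothing} of $M$ in a fibration $B\to BO$ of finite type is a 3-connected lift of the normal Gauss map \cite{Kr99}. If the universal cover of $B$ is spin, such a lift identifies $\tilde\Gamma$ with a group depending only on $B$. The next criterion is an application of standard surgery theory. For certain manifolds with $|\Gamma|$ prime to six, a criterion of this kind is due to Ottenburger \cite{Ot11}.

\begin{prop}\label{criterion}
Let $M$ and $M'$ be closed oriented 5-manifolds with finite cyclic fundamental group $\Gamma$ and bordant normal 2-smoothings in $B$. Assume that for every character $\xi$ of $\Gamma$ with $\xi^2\neq1$, both are acyclic with coefficients in $\xi$ and their Reidemeister torsions have the same absolute value.

Then $\rho(M')-\rho(M)$ is a fixed multiple of a virtual character of $\Gamma$. If it vanishes, there is an orientation preserving diffeomorphism $M\to M'$ which induces the identity on $\Gamma$, and also on $\tilde\Gamma$ if the universal cover of $B$ is spin.
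\end{prop}

\begin{proof}
By surgery below the middle dimension \cite{Kr99}, there is a bordism $U$ such that both inclusions of $M$ and $M'$ are isomorphisms on $\pi_1$ and $\pi_2$. The difference of the $\rho$ invariants is a fixed multiple of $\Sign(\,\cdot\,,\tilde U)$, which gives the first claim.

By duality, $H_*(U,M;\Z\Gamma)$ is concentrated in degree three and is stably free. After connected sums with $S^3\times S^3$ it is free. Since $\pi_2(M)\to\pi_2(U)$ is injective, a basis is represented by spheres, and so $U\simeq M\vee\bigvee S^3$. Collapsing the spheres gives a retraction $U\to M$. It is covered by a map of stable normal bundles, because $\pi_3(BO)=0$. We obtain a degree one normal map $U\to M\times[0,1]$. Its restriction $h:M'\to M$ has degree one and is an isomorphism on $\pi_1$ and $\pi_2$. By duality, $h$ is a homotopy equivalence.

Since $SK_1(\Z\Gamma)=0$ \cite{Ol88}, the Whitehead torsion of $h$ is represented by a unit $\sum n_\gamma\gamma$ of $\Z\Gamma$. Its value under a character $\xi$ has absolute value one. This is automatic if $\xi^2=1$, and follows from the assumption on Reidemeister torsion otherwise \cite{Mi66}. Parseval's identity gives $\sum n_\gamma^2=1$, so $h$ is simple.

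The surgery obstruction thus lies in $L^s_6(\Z\Gamma)$. For cyclic $\Gamma$, this group is detected by the equivariant signature and the Arf invariant; see \cite{HT00} and \cite[Theorem 2.1]{MW11}. The signature vanishes at $\gamma=1$ for dimension reasons, and elsewhere if the $\rho$ invariants agree. The Arf invariant can be removed by a connected sum with the Kervaire normal map $S^3\times S^3\to S^6$. Surgeries on 3-spheres now turn $U$ into an $s$-cobordism \cite{Wa99}. These operations do not affect the identifications of $\Gamma$ and $\tilde\Gamma$ made by $U$. The $s$-cobordism theorem completes the proof.
\end{proof}

\section{Families of nonnegatively curved manifolds}\label{families}

\subsection{Torus quotients}

Let $\Lambda=\Z^3$. Call $v=(v_1,v_2,v_3,v_4)\in\Lambda^4$ \emph{admissible} if it spans a sublattice $\Lambda_0$ of finite index $r$, and each pair $(v_i,v_j)$ with $i\in\{1,2\}$, $j\in\{3,4\}$ extends to a basis of $\Lambda$. Let $H_v$ be the kernel of
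\[T^4=\R^4/\Z^4\to\R^3/\Lambda,\qquad x\mapsto\textstyle\sum x_iv_i.\]
The condition on pairs says that $H_v$ acts freely on
\[S^3\times S^3=\{|z_1|^2+|z_2|^2=1=|z_3|^2+|z_4|^2\}.\]
Every torus quotient is one of the manifolds $M_v=(S^3\times S^3)/H_v$.

Let $K$ be the identity component of $H_v$. The universal cover of $M_v$ is $N_v=(S^3\times S^3)/K$. The torus $T=\R^3/\Lambda_0$ acts on it, and the deck group is $\Gamma=\Lambda/\Lambda_0\subset T$. This group is cyclic, as it is a quotient of $\Lambda/\langle v_1,v_3\rangle\cong\Z$. Normalize $\det$ to be one on a basis of $\Lambda_0$. The weights of $K$ are the coprime integers
\[w_i=(-1)^{i-1}\det(v_1,\dots,\widehat{v_i},\dots,v_4),\]
and we use them to orient $K$ and $N_v$. If $w_1w_2=0$, then $|w_3|=|w_4|=1$ by freeness. After exchanging the spheres we may therefore assume that
\[w_1w_2\neq0.\]

The product of the unit round metrics induces a metric $g_v$ on $M_v$. By O'Neill's formula it has $\sec\geq0$. It also has $\mathrm{Ric}\geq1$, since the product has $\mathrm{Ric}=2$ and $\sec\leq1$, and the fibers are one dimensional.

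The tangent bundle of $N_v$ is stably the sum of the line bundles with weights $w_i$. Hence $N_v$ is spin, and then diffeomorphic to $S^2\times S^3$ \cite{Sm62}, exactly when $\sum w_i$ is even. Equivalently, there is a homomorphism
\[m:\Lambda_0\to\Z_2,\qquad m(v_i)=1\text{ for all }i.\]
We assume this from now on.

The time one flow of $X\in\R^3$ lifts to spinors. The circle generated by $v_i$ has a fixed set of codimension two. Hence replacing $X$ by $X+p$ with $p\in\Lambda_0$ multiplies the lift by $(-1)^{m(p)}$. For $\ep\in\{0,1\}$ let $V_\ep$ be the space of functions $a:\Lambda\setminus\Lambda_0\to\R$ with
\[a(-X)=-a(X),\qquad a(X+p)=(-1)^{\ep m(p)}a(X)\quad(p\in\Lambda_0).\]
Then $\rho(M_v)\in V_0$, and $\eta(M_v,g)\in V_1$ for every metric $g$. A vector $X$ of order two in $\Gamma$ contributes to $V_1$ exactly when $m(2X)=1$. This means that its lift has order four, that is, the quotient by this involution is not spin. So
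\begin{equation}\label{dimension}
\dim V_1=\lfloor(r-1)/2\rfloor+\delta.
\end{equation}

Call a linear form $\nu:\R^3\to\R$ \emph{adapted} if
\[\nu(\Lambda_0)=\Z,\quad\nu(v_1)=0,\quad\nu(v_3)\nu(v_4)\neq0,\quad\nu(X)\notin\Z\text{ for }X\in\Lambda\setminus\Lambda_0.\]
Then $\Pi=\Lambda\cap\ker\nu$ is contained in $\Lambda_0$. Define an integral area form $\omega$ on $\Pi$ by $\det(x,y,\cdot\,)=\omega(x,y)\nu$, and put $\ell_0=2rw_1w_2\nu(v_3)\nu(v_4)$. For $0\neq u\in\Pi$ and $\ell\in\ell_0\Z$, the \emph{$(u,\ell)$-twist} is the automorphism
\[x\mapsto x+\ell\,\omega(x,u)\,u\]
of $\Pi$.

\begin{lem}\label{twist}
Let $v_1'$ be the image of $v_1$ under a finite sequence of twists. Then $v'=(v_1',v_2,v_3,v_4)$ is admissible and spans $\Lambda_0$. Moreover $m(v_1')=1$ and $w_1'w_2'\neq0$.
\end{lem}

\begin{proof}
We have $v_1'\equiv v_1$ modulo $\ell_0\Lambda_0$. Thus $m(v_1')=1$, $w_1'=w_1$ and $w_2'\equiv w_2$ modulo $2w_2$. The span is unchanged because $w_1\Lambda_0\subset\langle v_2,v_3,v_4\rangle$.

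It remains to see that $v_1'$ and $v_j$, for $j=3,4$, are independent in $\Lambda/q\Lambda$ for every prime $q$. If $q\mid\ell_0$, this follows from the congruence. Otherwise, note that $v_1'$ is primitive, and that the integral form $r\nu$ vanishes on $v_1'$ but is nonzero modulo $q$ on $v_j$.
\end{proof}

\subsection{Brieskorn quotients}\label{brieskorn}

For even $d\geq2$ let
\[N_d=\{z\in S^7\subset\C^4:z_0^d+z_1^2+z_2^2+z_3^2=0\}.\]
Write $z=(z_0,z')$. The group $G=\U(1)\times\SO(3)$ acts by $(s,A)z=(sz_0,s^{d/2}Az')$ and commutes with the free involution $\tau(z)=(z_0,-z')$. The Grove--Ziller construction \cite{GZ00} gives a $G\times\langle\tau\rangle$ invariant metric with $\sec\geq0$ and positive scalar curvature. By \cite[Sections 3 and 5]{GW22}, its $\eta$ invariant at a lift of $\tau$ has absolute value a fixed nonzero multiple of $d$.

The arc of points $(z_0,0,x,iy)\in N_d$ with $z_0,x,y\geq0$ meets every orbit once. Its interior points have trivial isotropy. At the end $x=0$ the isotropy group is $\{1\}\times\SO(2)$. At the end $z_0=0$ it is $K_d=\{(s,R(s)^{d/2})\}$, where $R:\U(1)\to\SO(3)$ parametrizes the rotations about the first axis. Hence
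\[N_d=W\cup_GW_d,\]
where $W$ is a disc bundle over $S^1\times S^2$ which is independent of $d$, and $W_d=G\times_{K_d}D^2\simeq\SO(3)$. On the common boundary $G$, the involution $\tau$ is right multiplication by $(1,R(-1))$.

The diffeomorphism $\psi(s,A)=(s,AR(s))$ of $G$ commutes with $\tau$ and extends to a diffeomorphism $W_d\to W_{d+2}$. Let $C$ be as in Theorem \ref{C} and put $\Gamma=\langle\tau\rangle\times C$. This cyclic group acts freely on $N_d$, because $|C|$ is odd. If $|C|$ divides $j\geq0$, then $\psi^j$ commutes with $\Gamma$. So $\Gamma$ acts freely on $N_{d+2j}$, and
\begin{equation}\label{reglue}
Q_j:=N_{d+2j}/\Gamma=W/\Gamma\cup_{\psi^j}W_d/\Gamma.
\end{equation}

\section{Diffeomorphism types}\label{diffeo}

\begin{lem}\label{congruent}
For each admissible $v$ with $N_v$ spin there is an integer $n>0$ with the following property. If $v'$ is admissible, spans $\Lambda_0$ and is congruent to $v$ modulo $2n\Lambda_0$, then $M_v$ and $M_{v'}$ satisfy the hypotheses of Proposition \ref{criterion}. The resulting identification of the groups $\tilde\Gamma$ matches the lifts defined by each $X\in\Lambda$.
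\end{lem}

\begin{proof}
Choose $X_0\in\Lambda$ generating $\Gamma$, and integers $y_i$ with $\sum y_iv_i=rX_0$. The characters
\[\chi_i(z,k)=z^{w_i}e^{2\pi\sqrt{-1}\,ky_i/r}\]
identify $H=S^1\times\Z_r$ with $H_v$. Let $E$ and $F$ be the line bundles over $BH$ given by the characters $z$ and $e^{2\pi\sqrt{-1}\,k\sum y_i/r}$.

The classifying map $M_v\to BH$ is an isomorphism on $\pi_1$ and $\pi_2$, and $TM_v$ is stably the pullback of $\bigoplus\chi_i$. The square root $z^{\sum w_i/2}$ of $F^{-1}\prod\chi_i$ defines a spin structure on $TM_v\oplus F^{-1}$. These data form a normal 2-smoothing in $B=BH\times B\mathrm{Spin}$, where the projection to $BO$ is twisted by $F$. The bordism group $\Omega=\Omega_5(B)$ is finite, since $B$ has no rational homology in odd degrees. Put $c=r|\Omega|$ and $n=2c^3$.

For $v'$ as in the statement, $w'\equiv w$ modulo $2n$ and $\sum y_iv_i'/r\equiv X_0$ modulo $2\Lambda_0$. So the same $y_i$ identify $H$ with $H_{v'}$ and give a normal 2-smoothing of $M_{v'}$ in $B$. In both cases, the lift defined by $X_0$ corresponds to the square root $e^{\pi\sqrt{-1}\sum y_i/r}$ of $F(1,1)$. This proves the last claim.

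The two actions of $H$ agree on the finite subgroup $H_n=\{z^n=1\}$. Hence $(S^3\times S^3)/H_n$ is the circle bundle of $E^n$ over both $M_v$ and $M_{v'}$. Glue the two disc bundles along it, reversing one orientation, to obtain a closed 7-manifold $Z$. The principal $H$-bundles agree on the common boundary. So do the twisted spin structures, which are defined by the characters $z^{(n+\sum w_i)/2}$ and $z^{(n+\sum w_i')/2}$, because these are equal on $H_n$. Thus $Z$ has a $B$-structure. The tautological sections of $E^n$ over the two halves fit together, and their zero set is $M_v\sqcup-M_{v'}$. Therefore
\[[M_v]-[M_{v'}]=\pm[Z]\cap e(E^n)\in\Omega,\]
where $e(E^n)$ is the Euler class of the spin bundle $E^n$ in spin cobordism.

The bundle $E$ over $Z$ is pulled back from $\C P^3$. Let $\phi:\C P^3\to\C P^3$ raise the homogeneous coordinates to the power $c$, so that $e(E^n)=(\phi^*)^3e(E^2)$. The map $\phi$ has degree $c^j$ on the cell of dimension $2j$. The skeletal filtration then shows that
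\[(\phi^*-c)(\phi^*-c^2)(\phi^*-c^3)=0\]
on the reduced spin cobordism of $\C P^3$. Hence $e(E^n)$ is divisible by $c$. Since $c\,\Omega=0$, the two smoothings are bordant.

Finally, $|z_1|^2+|z_3|^2$ is a Morse--Bott function on $M_v$. Its critical set consists of four circles with complex negative bundles, one for each pair $(v_i,v_j)$ with $i\leq2<j$. Such a circle represents the class $\gamma_{ij}\in\Gamma$ of a vector completing $(v_i,v_j)$ to a basis of $\Lambda$. This class generates $\Gamma$ and, up to inversion, depends only on $v$ modulo $r\Lambda$. So $M_v$ is acyclic for each $\xi\neq1$, with torsion of absolute value $\prod|\xi(\gamma_{ij})-1|$. The same value results for $M_{v'}$.
\end{proof}

\begin{lem}\label{periodic}
The manifold $Q_j$ in \eqref{reglue} is diffeomorphic to $Q_0$ for infinitely many $j$.
\end{lem}

\begin{proof}
We check the hypotheses of Proposition \ref{criterion}. Let $\Sigma=G/\Gamma$ and let $T_j$ be the mapping torus of $\psi^j$ on $\Sigma$. Joining $Q_0\times[0,1]$ and $T_j\times[0,1]$ along collars of $\Sigma$ gives a bordism $U_j\simeq Q_0\cup_\Sigma T_j$ from $Q_0\sqcup T_j$ to $Q_j$.

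Let $B$ be the normal 2-type of $Q_0$ \cite{Kr99}. Its universal cover is $\C P^\infty\times B\mathrm{Spin}$, so $\Omega_5(B)$ is finite. Since $H^2(G;\mathbb{Q})=0$, the group $H^2(\Sigma;\pi_2(B))$ is finite. By obstruction theory, $\Sigma$ has only finitely many $B$-structures over its given map to $B\Gamma$. Hence some power $\psi^{j_1}$, with $j_1$ a multiple of $|C|$, preserves the one induced from $Q_0$. Iterating the bordism above gives $B$-structures with
\[[Q_{kj_1}]=[Q_0]+k[T_{j_1}].\]
The exact homology sequence of $(N_{d+2j},W)$ shows that $\pi_2(W)\to\pi_2(Q_j)$ is an isomorphism for every $j$. So these structures are normal 2-smoothings. They are bordant when $|\Omega_5(B)|$ divides $k$.

The group $C$ acts trivially on the homology of $W$, $W_d$ and $G$, since it lies in the connected group $G$. The three quotients by $\Gamma$ are therefore acyclic for $\xi^2\neq1$. By the sum formula, the Reidemeister torsion of $Q_j$ does not depend on $j$.

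It remains to compare the $\rho$ invariants. As $H_2(G;\mathbb{Q})=0$, the third rational homology of the $\Gamma$-cover of $U_j$ comes from its boundary. Its intersection form vanishes, and so $\rho(Q_j)=\rho(Q_0)+\rho(T_j)$. Right multiplication by $R$ makes the $\Gamma$-cover of $T_j$ a circle bundle over $T^2\times S^2$. Consider an element $\gamma=(s,A)\tau^i\neq1$ of $\Gamma$.

If $s\neq1$, then $\gamma$ acts on the associated disc bundle without fixed points and trivially on homology. Hence $\rho(T_j)(\gamma)=0$. If $s=1$, a left translation by an element of $\SO(3)$ conjugates $\gamma$ to $\gamma^{-1}$ and preserves the orientation. Since $\rho$ is odd, it vanishes in this case as well.
\end{proof}

\section{Computation of the $\eta$ invariants}\label{eta}

We first record how the invariant separates components; compare \cite{DGA21,GW22}.

\begin{lem}\label{moduli}
Let $M^5$ be closed and orientable, with nontrivial finite cyclic fundamental group and spin universal cover. If $\max|\eta(M,g)|$ is unbounded on the metrics with $\sec\geq0$, then $\Msec(M)$ has infinitely many connected components. The same holds for $\mathrm{Ric}>0$ and $\MRic(M)$.
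\end{lem}

\begin{proof}
Under either curvature condition, a nonzero harmonic spinor on the universal cover would be parallel, and the metric would be Ricci flat. This is impossible if $\mathrm{Ric}>0$. If $\sec\geq0$, the metric would be flat, contradicting the finiteness of $\pi_1(M)$. So the Dirac operator is invertible and $\max|\eta|$ is locally constant. A diffeomorphism permutes the values of $\eta$ up to sign. Hence $\max|\eta|$ descends to a locally constant function on the moduli space.
\end{proof}

We return to torus quotients and write
\[\theta^0_v=\rho(M_v),\qquad\theta^1_v=\eta(M_v,g_v).\]
These are continuous functions on the set of $X\in\R^3$ whose time one flow has no fixed point on $N_v$. For independent $a,b,c\in\Lambda_0$ on which $m=1$, define
\[S^\ep(a,b,c)(X)=\frac1{\det(a,b,c)}\sum_{p\in\Lambda_0/\langle a,b,c\rangle}(-1)^{\ep m(p)}f_\ep(x)f_\ep(y)f_\ep(z),\]
where $X+p=xa+yb+zc$. Each term is independent of the representative $p$. These are higher dimensional Dedekind sums \cite{Za73}, and relation \eqref{cocycle} below is of the kind satisfied by the Eisenstein cocycle \cite{Sc93}.

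\begin{lem}\label{formula}
For $X$ outside a locally finite union of planes,
\[\theta^\ep_v=S^\ep(v_2,v_3,v_4)-S^\ep(v_1,v_3,v_4).\]
Moreover, if $m=1$ on $a_1,\dots,a_4\in\Lambda_0$ and any three of them are independent, then
\begin{equation}\label{cocycle}
\sum_i(-1)^iS^\ep(a_1,\dots,\widehat{a_i},\dots,a_4)=0.
\end{equation}
\end{lem}

\begin{proof}
Fill in the second sphere by a disc $D^4$ with a rotationally symmetric metric of nonnegative curvature which is a product near the boundary. Since $w_1w_2\neq0$, the quotient $Y=(S^3\times D^4)/K$ is a spin orbifold with boundary $N_v$. Every horizontal space contains a plane tangent to the factor $S^3$, so $Y$ has positive scalar curvature. Also $H^3(Y;\R)=0$, so the signature term in Theorem \ref{index} vanishes.

Let $X$ have prime order in $T$ and lie in none of the subtori spanned by a pair $(v_i,v_j)$ with $\{i,j\}\neq\{1,2\}$. Such $X$ are dense. The fixed points of $X$ on $Y$ are the two points where only $z_1$, or only $z_2$, is nonzero. At the first, the coordinates $(z_2,z_3,z_4)$ give a chart with group of order $|w_1|$, whose orientation differs from that of $Y$ by $\sgn w_1$. The lifts of $X$ to the chart are the rotations obtained by writing $X+p$ in the basis $(v_2,v_3,v_4)$. This point contributes $S^\ep(v_2,v_3,v_4)$. Likewise the second contributes $-S^\ep(v_1,v_3,v_4)$. The formula follows by continuity.

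For \eqref{cocycle}, let $L=\langle a_1,\dots,a_4\rangle$ and put
\[k_i=(-1)^i\det(a_1,\dots,\widehat{a_i},\dots,a_4)/[\Lambda_0:L].\]
These are coprime integers with $\sum k_ia_i=0$, so $\sum k_i$ is even. Take $X$ generic. For $p\in\Lambda_0/L$ write $X+p=\sum x_ia_i$. The meromorphic function $\prod_if_\ep(x_i+k_i\zeta)$ has period one in $\zeta$, and the same limit as $\operatorname{Im}\zeta\to\pm\infty$. Its residues over a period therefore add up to zero.

At a pole where $x_i+k_i\zeta=j\in\Z$, the residue is $(-1)^{\ep j}/(\pi k_i)$ times the product of the other three factors. Their arguments are the coordinates of $X+p-ja_i$ in the basis formed by the other three vectors. Multiplying by $(-1)^{\ep m(p)}$ and summing over $p$ gives \eqref{cocycle}.
\end{proof}

Fix an adapted form $\nu$. For $0\neq u\in\Pi$, $a\in\{v_3,v_4\}$ and $X\in\Lambda\setminus\Lambda_0$ put
\[E^\ep_{u,a}(X)=\sum(-1)^{\ep m(p)}\,\frac{f_\ep(y)}{x^2}.\]
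The sum runs over those $p\in\Lambda_0/\Z a$ for which $X+p=xu+ya$ with $x,y\in\R$. Here $y=\nu(X+p)/\nu(a)\notin\Z$, and $x\neq0$ because $a$ is primitive. The numbers $x$ and $y$ have bounded denominators and each $x$ occurs at most once, so the sum converges absolutely. Write $E_{u,a}=(E^0_{u,a},E^1_{u,a})\in V_0\oplus V_1$ and
\[\Phi_u=\frac1{\pi^2}\left(\frac{E_{u,v_3}}{\nu(v_3)}-\frac{E_{u,v_4}}{\nu(v_4)}\right).\]

\begin{lem}\label{slope}
In any sequence of twists applied to $v_1$, a $(u,\ell)$-twist changes $(\theta^0,\theta^1)\in V_0\oplus V_1$ by $\ell\,\Phi_u$.
\end{lem}

\begin{proof}
Let $b$ be the first vector before the twist, and $b'=b+nu$ the one after it, with $n=\ell\omega(b,u)$. By Lemma \ref{twist},
\begin{equation}\label{saturated}
\Lambda\cap(\R b+\R a)=\Z b+\Z a\subset\Lambda_0\qquad\text{for }a\in\{v_3,v_4\}.
\end{equation}
If $\omega(b,u)=0$, the twist fixes $b$, and $\Phi_u=0$ by \eqref{saturated}. Otherwise Lemma \ref{formula} shows that for generic $X$ the change in $\theta^\ep$ is
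\begin{equation}\label{change}
S^\ep(b,b',v_4)-S^\ep(b,b',v_3).
\end{equation}
We compute the limit of each term at a point of $\Lambda\setminus\Lambda_0$.

We use the elementary identities
\begin{align*}
f_\ep(\alpha-t)f_\ep(t)&=f_\ep(\alpha)\bigl(f_0(t)+f_0(\alpha-t)\bigr)+1-\ep,\\
\frac1n\sum_{k\bmod n}(-1)^{\kappa k}f_0\Bigl(\frac{x+k}n\Bigr)&=f_\kappa(x)=\frac1\pi\sum_{k\in\Z}\frac{(-1)^{\kappa k}}{x+k}.
\end{align*}
In the second, $\kappa\in\{0,1\}$, the integer $n\neq0$ is even if $\kappa=1$, and the series is summed symmetrically.

Take $\kappa=\ep m(u)$. For $p\in\Lambda_0/\langle b,u,a\rangle$ write $X+p=\alpha b+xu+ya$. Then
\[X+p+ku=(\alpha-t_k)b+t_kb'+ya,\qquad t_k=(x+k)/n.\]
We have $\det(b,b',a)=n\,\omega(b,u)\nu(a)$. Summing over $k$ modulo $n$ with the identities gives
\begin{multline*}
S^\ep(b,b',a)(X)=\frac1{\omega(b,u)\nu(a)}\sum_p(-1)^{\ep m(p)}f_\ep(y)\\
\times\Bigl[f_\ep(\alpha)\bigl(f_\kappa(x)+f_\kappa(n\alpha-x)\bigr)+(1-\ep)\sgn n\Bigr].
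\end{multline*}
The value $\nu(p)$ runs $|\omega(b,u)|$ times through the residues modulo $\nu(a)$. By the second identity, the terms containing $1-\ep$ add up to $(1-\ep)\sgn(\ell)f_0(\nu(X))$. This does not depend on $a$, so it cancels in \eqref{change}.

Now let $X$ tend to a point of $\Lambda\setminus\Lambda_0$. At that point $y\notin\Z$ because $\nu$ is adapted, and $x\notin\Z$ by \eqref{saturated}. Also
\[n\alpha=\ell\det(X+p,u,a)/\nu(a)\in2\Z\]
by the choice of $\ell_0$. If $\alpha\notin\Z$, the product $f_\ep(\alpha)(f_\kappa(x)+f_\kappa(n\alpha-x))$ tends to zero, since $f_\kappa$ is odd and has period two. If $\alpha\in\Z$, we choose the representative $p$ so that $\alpha=0$. The product then tends to
\[\frac n\pi f_\kappa'(x)=-\frac n{\pi^2}\sum_{k\in\Z}\frac{(-1)^{\kappa k}}{(x+k)^2}.\]
Apart from the term which cancels, $S^\ep(b,b',a)$ thus tends to $-\ell E^\ep_{u,a}/(\pi^2\nu(a))$. The lemma follows from \eqref{change} and the continuity of $\theta^\ep$.
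\end{proof}

\begin{lem}\label{span}
There is an adapted form $\nu$ for which the vectors $\Phi_u$ span $V_0\oplus V_1$.
\end{lem}

\begin{proof}
Choose a basis $(v_1,v_3,e)$ of $\Lambda$. Then $\Lambda_0=\langle v_1,v_3,re\rangle$. For $k\equiv1$ modulo $4r$ define
\[\nu_k(v_1)=0,\qquad\nu_k(v_3)=2,\qquad\nu_k(e)=k/r.\]
Since $w_2\neq0$, the $e$-coordinate of $v_4$ is nonzero. Hence $|\nu_k(v_4)|\to\infty$ as $k\to\infty$, and $\nu_k$ is adapted for large $k$. For $j\in\Z$ put
\[P_j=v_1+je,\qquad u_j=2rP_j-jk\,v_3\in\Lambda_0\cap\ker\nu_k.\]
The determinant $D_j=r\det(u_j,v_3,v_4)$ is an integer independent of $k$, and it vanishes for at most one $j$. Fix a set $J$ of representatives for the residues modulo $4r$ with $D_j\neq0$ for all $j\in J$.

In the sum defining $E_{u_j,v_4}$, Cramer's rule gives $x,y\in D_j^{-1}\Z$. So $E_{u_j,v_4}$ is bounded independently of $k$. In the sum defining $E_{u_j,v_3}$, we can choose the representative $p$ so that $X+p=nP_j$ with $0\neq n\in\Z$. Then $x=n/2r$ and $y=njk/2r$. Modulo two, $y$ does not depend on $k$, and hence neither does $E_{u_j,v_3}$. Therefore
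\[\Phi_{u_j}\longrightarrow E_{u_j,v_3}/2\pi^2\qquad\text{as }k\to\infty.\]
Spanning is an open condition, so it suffices to show that the $E_{u_j,v_3}$ with $j\in J$ span.

Give $V_0\oplus V_1$ the inner product obtained by summing over representatives of the nonzero classes in $\Gamma$. Let $(a_0,a_1)$ be orthogonal to all these vectors. Define $\varphi:\Lambda\to\R$ by $\varphi=0$ on $\Lambda_0$ and
\[\varphi(X)=a_0(X)f_0\bigl(\nu_1(X)/2\bigr)+a_1(X)f_1\bigl(\nu_1(X)/2\bigr)\]
elsewhere. This function is even. It has the periods $v_3$, $2v_1$ and $v_1+2re$, since for each of them $m$ and $\nu_1/2$ have the same parity. Modulo these periods, every element of $\Lambda$ equals some $P_j$ with $j\in J$. Orthogonality to $E_{u_j,v_3}$ says that
\[\sum_{n\geq1}\frac{\varphi(nP_j)}{n^2}=0.\]
Choose $j\in J$ with $|\varphi(P_j)|=\max|\varphi|$. Then
\[\max|\varphi|\leq\Bigl(\frac{\pi^2}6-1\Bigr)\max|\varphi|,\]
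and so $\varphi=0$.

Replacing $X$ by $X+v_1$ preserves the first summand of $\varphi$ and changes the sign of the second. Hence both vanish. For $X\notin\Lambda_0$ we have $\nu_1(X)\notin\Z$, so $f_0$ and $f_1$ are nonzero at $\nu_1(X)/2$. We conclude that $a_0=a_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Write $M=M_v$. Take $n$ from Lemma \ref{congruent} and $\nu$ from Lemma \ref{span}. Choose finitely many $\Phi_u$ which span $V_0\oplus V_1$, and let $L$ be the group generated by the vectors $2n\ell_0\Phi_u$. By Lemmas \ref{twist} and \ref{slope}, each element of $L$ has the form
\[\bigl(\rho(M_{v'})-\rho(M_v),\ \eta(M_{v'},g_{v'})-\eta(M_v,g_v)\bigr)\]
for some $v'$ to which Lemma \ref{congruent} applies.

By Proposition \ref{criterion}, the projection of $L$ to $V_0$ is discrete, and thus has rank $\dim V_0$. Since $L$ spans $V_0\oplus V_1$, the kernel $L_1=L\cap V_1$ of this projection spans $V_1$. For an element of $L_1$, Proposition \ref{criterion} gives a diffeomorphism $M\to M_{v'}$ which preserves the orientation and $\tilde\Gamma$. Pulling back $g_{v'}$, we see that every element of $\eta(M,g_v)+L_1$ is the invariant of a metric on $M$ with $\sec\geq0$ and $\mathrm{Ric}>0$.

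The differences of the $\eta$ invariants of metrics of positive scalar curvature generate a discrete subgroup of $V_1$. It contains $L_1$. It is therefore a lattice, of the rank given in \eqref{dimension}, and $L_1$ has finite index in it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The assumption says that the rank in Theorem \ref{B} is positive. So $\eta$ is unbounded on the metrics with $\sec\geq0$ and $\mathrm{Ric}>0$, and Lemma \ref{moduli} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{periodic}, $M$ is diffeomorphic to $Q_j$ for infinitely many $j$. The metrics of Section \ref{brieskorn} descend to $Q_j$. Their $\eta$ invariants at a lift of $\tau$ have absolute value proportional to $d+2j$. Running the Ricci flow for a short time gives metrics of positive Ricci curvature \cite{BW07}. It preserves positive scalar curvature, and hence $\eta$. Lemma \ref{moduli} now applies to both moduli spaces.
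\end{proof}

\end{document}
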